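\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{claim}{}[theorem]

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\newcommand{\FF}{\mathbb F}
\newcommand{\ov}{\overline}
\DeclarePairedDelimiter{\gen}{\langle}{\rangle}

\title[Invariably generating graphs]{The invariably generating graphs of finite soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

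\begin{abstract}
The invariably generating graph of a finite group $G$ joins two conjugacy classes if every choice of representatives generates $G$. Garzoni asked whether, for soluble $G$, this graph is connected once its isolated vertices are removed. We show that the answer is no and that, up to folding, every finite graph without isolated vertices comes from a soluble group of derived length at most $3$. For each set $\pi$ of at least two primes, we determine exactly which graphs come from non-cyclic soluble $\pi$-groups. We also count the connected components when $G'$ is nilpotent.
\end{abstract}

\maketitle

\section{Introduction}

The generating pairs of a finite soluble group are tightly linked to one another. They form the edges of the generating graph, and Crestani and Lucchini \cite{CL} proved that the non-isolated vertices of this graph lie in a single connected component. Lucchini \cite{Luc} showed that this component has diameter at most $3$. This paper concerns the corresponding questions for invariable generation, a notion which Dixon \cite{Dixon} introduced for use in the computation of Galois groups.

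\begin{definition}\label{def:graph}
Elements $g_1,\dots,g_d$ of a finite group $G$, or their conjugacy classes, \emph{invariably generate} $G$ if
$$G=\gen{g_1^{x_1},\dots,g_d^{x_d}}$$
for all $x_1,\dots,x_d\in G$. For $d\ge 2$, let $\Lambda_d^+(G)$ be the $d$-uniform hypergraph whose edges are the sets of $d$ conjugacy classes which invariably generate $G$, and whose vertices are the classes lying in at least one edge. We write $\Lambda^+(G)=\Lambda_2^+(G)$.
\end{definition}

Thus $\Lambda^+(G)$ is the \emph{invariably generating graph} of \cite{Gar1} with its isolated vertices removed. It is non-empty for every non-abelian finite simple group, by work of Guralnick and Malle \cite{GM} and of Kantor, Lubotzky and Shalev \cite{KLS}. Garzoni \cite{Gar1} proved that it is connected for the alternating and symmetric groups, apart from $\Sym(6)$, for which it is empty. In \cite{Gar2} he showed that it has arbitrarily many components for suitable direct powers of the groups $\mathrm{PSL}_2(q)$. No soluble example was found there, and \cite[Question 3.1]{Gar2} asks whether $\Lambda^+(G)$ is connected for every finite soluble group $G$ which is invariably generated by two elements. For nilpotent groups this follows from \cite{CL}, because in such groups generation and invariable generation coincide.

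The answer in general is negative, and a small group is enough to show this (Example~\ref{ex:small}). Our main purpose is to determine which graphs do occur. For this we use folding, which discards a vertex when some other vertex is adjacent to all of its neighbours (see \cite{HN}).

\begin{definition}\label{def:fold}
Suppose that $\Lambda$ and $\Gamma$ are $d$-uniform hypergraphs. We say that $\Lambda$ \emph{folds onto} $\Gamma$ if $\Gamma$ can be identified with an induced subhypergraph of $\Lambda$ so that the following holds. There is a map $\varphi:V(\Lambda)\to V(\Gamma)$ which fixes $V(\Gamma)$ pointwise, such that $(E\setminus\{x\})\cup\{\varphi(x)\}$ is an edge of $\Lambda$ whenever $E$ is an edge of $\Lambda$ and $x\in E$.
\end{definition}

For graphs without isolated vertices, folding preserves the number of components, the clique number and the chromatic number, and it changes the diameter of a component by at most $2$ (Lemma~\ref{lem:fold}). Our first theorem says that, up to folding, the chromatic number is the only constraint on the graphs of soluble groups.

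\begin{thmA}
Suppose that $\pi$ is a set of at least two primes and that $\Gamma$ is a non-empty finite graph without isolated vertices. Then the following are equivalent.
\begin{enumerate}
\item There is a non-cyclic finite soluble $\pi$-group $G$ such that $\Lambda^+(G)$ folds onto $\Gamma$.
\item The chromatic number of $\Gamma$ is at most $p+1$ for some $p\in\pi$.
\end{enumerate}
Furthermore, given $p$ as in \textup{(ii)} and any $q\in\pi\setminus\{p\}$, we may take $G$ to be an extension of an elementary abelian $q$-group by a $p$-group.
\end{thmA}

If the prime $p$ is allowed to be large, then we can also control the derived length, for any number of generators.

\begin{thmB}
Suppose that $d\ge 2$ and that $\Gamma$ is a non-empty finite $d$-uniform hypergraph without isolated vertices. Then there is a finite soluble group $G$, of derived length at most $3$ and Fitting length at most $2$, such that $G$ cannot be generated by fewer than $d$ elements and $\Lambda_d^+(G)$ folds onto $\Gamma$.
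\end{thmB}

We record some consequences of Theorems A and B.

\begin{corollary}\label{cor:main}
Suppose that $k$ is a positive integer.
\begin{enumerate}
\item There is a finite $\{2,3\}$-group $G$ such that $\Lambda^+(G)$ has exactly $k$ components.
\item There is a finite $\{2,3\}$-group $G$ such that $\Lambda^+(G)$ is connected and has diameter at least $k$.
\item There is a finite soluble group $G$ of Fitting length at most $2$ such that $\Lambda^+(G)$ has no triangles and has chromatic number at least $k$.
\item For every $d\ge2$, there is a finite soluble group whose invariably generating sets of $d$ conjugacy classes form exactly $k$ equivalence classes under the operation of changing one member at a time.
\end{enumerate}
\end{corollary}

All four statements contrast with ordinary generation. For (i) and (ii) this is shown by \cite{CL,Luc}. For (iii), Lucchini and Mar\'oti \cite{LM} proved that the generating graph of a group of Fitting length at most $2$ has equal clique and chromatic numbers. For (iv), Di Summa and Lucchini \cite{DSL} proved that any two generating $d$-tuples of a finite soluble group are linked by changes of one entry at a time.

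Groups with nilpotent derived subgroup, which include the supersoluble and the metabelian groups, are much more restricted. For a finite soluble group $G$, let $\Delta(G)$ be the graph whose vertices are the integers $|G:C_G(W)|$, where $W$ is a non-central chief factor of $G/\Phi(G)$. Two vertices are adjacent if they are not coprime.

\begin{thmC}
Suppose that $G$ is a finite non-nilpotent group which is invariably generated by two elements, and that $G'$ is nilpotent. Let $k$ be the number of components of $\Delta(G)$. Then $\Lambda^+(G)$ is bipartite and has exactly $2^{k-1}$ components, each of diameter at most $3$.
\end{thmC}

In particular, no metabelian group gives a graph with exactly three components. Hence the bound on the derived length in Theorem B cannot be lowered.

\begin{example}\label{ex:small}
\leavevmode
\begin{enumerate}
\item Let $G=\Sym(3)\times\Alt(4)$. The vertices of $\Delta(G)$ are $2$ and $3$, and so $\Lambda^+(G)$ has two components. Label a class by the orders of its two coordinates. Then one component joins the classes labelled $(2,3)$ to the class labelled $(3,2)$, and the other joins the classes labelled $(3,3)$ to the class labelled $(2,2)$.
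\item Let $p_1,q_1,\dots,p_k,q_k$ be distinct primes with $p_i$ dividing $q_i-1$, and let $G$ be the direct product of the non-abelian groups of orders $p_iq_i$. Then $|G|$ is square-free and $\Lambda^+(G)$ has $2^{k-1}$ components.
\end{enumerate}
\end{example}

In Section~\ref{sec:2} we reduce Theorems A and B to a problem about $p$-groups: we need irreducible modules on which certain prescribed elements have non-zero fixed vectors and certain others do not. Section~\ref{sec:3} solves this problem for every prime $p$. There we induce a linear character which is tailored to a power map, and then select an irreducible constituent at random. This gives Theorem A. In Section~\ref{sec:4} we give an explicit construction with metabelian $p$-groups, valid for large $p$, and deduce Theorem B and Corollary~\ref{cor:main}. Theorem C is proved in Section~\ref{sec:5}. None of the arguments uses the classification of the finite simple groups.

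Apart from free groups and their subgroups, the groups and modules which we consider are finite. For an element $h$ acting on a module $W$, we write $C_W(h)$ for the kernel and $[W,h]$ for the image of $h-1$. Thus $[W,h]=W$ if and only if $C_W(h)=0$.

\section{Folds and semidirect products}\label{sec:2}

In this section we explain how a suitable supply of modules produces a group whose hypergraph folds onto a given one. We begin with the properties of folding which were mentioned above.

\begin{lemma}\label{lem:fold}
Suppose that $\Lambda$ is a $d$-uniform hypergraph without isolated vertices which folds onto $\Gamma$.
\begin{enumerate}
\item Call two edges equivalent if they are linked by a sequence of edges in which consecutive members share $d-1$ vertices. Then $\Lambda$ and $\Gamma$ have the same number of equivalence classes of edges.
\item If $d=2$, then $\Lambda$ and $\Gamma$ have the same clique number and the same chromatic number. Each component $\Lambda_0$ of $\Lambda$ contains exactly one component $\Gamma_0$ of $\Gamma$, and
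$$\operatorname{diam}\Gamma_0\le\operatorname{diam}\Lambda_0\le\operatorname{diam}\Gamma_0+2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be as in Definition~\ref{def:fold} and let $E$ be an edge of $\Lambda$. Replacing the vertices of $E$ one at a time, we see that $\varphi(E)$ is an edge of $\Gamma$ and is equivalent to $E$ in $\Lambda$. Edges which share $d-1$ vertices have images which share at least $d-1$ vertices, and $\varphi$ fixes the edges of $\Gamma$. This proves (i).

Suppose that $d=2$. Then $\varphi$ is a graph homomorphism which fixes $\Gamma$. Hence the clique and chromatic numbers agree, and two vertices of $\Gamma$ are at the same distance in $\Lambda$ as in $\Gamma$. Every vertex of $\Lambda$ has a neighbour $y$, and so is adjacent to the vertex $\varphi(y)$ of $\Gamma$. Now (ii) follows.
\end{proof}

The next lemma is a special case of a criterion of Detomi and Lucchini \cite{DL}. We include its short proof.

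\begin{lemma}\label{lem:criterion}
Suppose that $G=V\rtimes A$, where $V=W_1\oplus\dots\oplus W_m$ and the $W_i$ are pairwise non-isomorphic irreducible $A$-modules with $H^1(A,W_i)=0$. For $1\le j\le d$, let $v_j\in V$ and $a_j\in A$. Then $v_1a_1,\dots,v_da_d$ invariably generate $G$ if and only if
\begin{enumerate}
\item $a_1,\dots,a_d$ invariably generate $A$, and
\item for each $i$, there is a $j$ such that the $W_i$-component of $v_j$ is not in $[W_i,a_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The given elements fail to invariably generate $G$ precisely when some maximal subgroup contains a conjugate of each of them. There is such a maximal subgroup containing $V$ if and only if (i) fails.

Put $V_i=\bigoplus_{k\ne i}W_k$, so that $V_iA$ is maximal in $G$. Let $M$ be any maximal subgroup not containing $V$. Then $G=MV$ and $M\cap V$ is a maximal submodule of $V$. As the summands are pairwise non-isomorphic, $M\cap V=V_i$ for some $i$. Since $H^1(A,W_i)=0$, it follows that $M$ is conjugate to $V_iA$. Finally, working modulo $V_i$, we see that $va$ lies in a conjugate of $V_iA$ if and only if the $W_i$-component of $v$ is in $[W_i,a]$.
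\end{proof}

We now fix some notation, which remains in force until the end of Section~\ref{sec:4}. Let $p$ and $q$ be distinct primes, let $d\ge2$ and $r\ge1$, and let $F$ be the free group with basis $x_1,\dots,x_d$. Set
$$N=F^{p^r}F'\quad\text{and}\quad R=F/N\cong(\mathbb Z/p^r\mathbb Z)^d.$$
We call $h\in F$ \emph{unimodular} if $h\notin F^pF'$. In this case $[h]=\gen{hN}$ is a cyclic subgroup of $R$ of order $p^r$. We call the subgroups $[h]$ \emph{points}, and a set of $d$ points which generate $R$ is a \emph{frame}.

A \emph{placement} of a $d$-uniform hypergraph $\Gamma$ is a family $(h_u)_{u\in V(\Gamma)}$ of unimodular elements such that the points $[h_u]$ are distinct and every edge of $\Gamma$ gives a frame. Given a placement, we identify the vertex $u$ with the point $[h_u]$.

\begin{definition}\label{def:excludes}
Fix a placement of $\Gamma$, and let $E$ be a frame. An irreducible $\FF_qF$-module $W$ \emph{excludes} $E$ if $F$ induces a finite $p$-group on $W$ and
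\begin{enumerate}
\item $C_W(h)=0$ for every unimodular $h$ with $[h]\in E$, and
\item $C_W(h_u)\ne0$ for every $u\in V(\Gamma)\setminus E$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reduction}
Suppose that $\Gamma$ is a non-empty finite $d$-uniform hypergraph without isolated vertices, and fix a placement of $\Gamma$. Assume that each frame $E$ which is not an edge of $\Gamma$ is excluded by a module $W_E$. Let $K$ be the intersection of $N$ and the kernels of these modules, and put $P=F/K$. Then there is an $\FF_qP$-module $V$ such that $\Lambda_d^+(V\rtimes P)$ folds onto $\Gamma$.
\end{proposition}

\begin{proof}
Choose a set $\mathcal E$ of frames which are not edges so that the modules $W_E$ with $E\in\mathcal E$ represent the isomorphism classes of the given modules. Put
$$V=\bigoplus_{E\in\mathcal E}W_E\quad\text{and}\quad G=V\rtimes P.$$
As $P$ is a finite $p$-group and $q\ne p$, Lemma~\ref{lem:criterion} applies to $G$. For $g\in G\setminus V\Phi(P)$, the image of $g$ in $R$ generates a point $[g]$, which depends only on the class of $g$. Since $P$ is nilpotent and $P/\Phi(P)\cong R/R^p$ has order $p^d$, condition (i) of Lemma~\ref{lem:criterion} holds for $d$ elements of $G$ if and only if they lie outside $V\Phi(P)$ and their points form a frame.

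Let $v\in V$, $h\in P$ and $E\in\mathcal E$. Say that $vh$ is \emph{active} at $E$ if the $W_E$-component of $v$ is not in $[W_E,h]$. By Definition~\ref{def:excludes}(ii), for each vertex $u$ we may choose $g_u\in G$ which maps to $h_uK$ in $P$ and is active at every $E\in\mathcal E$ with $u\notin E$. The elements $g_u$ have distinct points, and so lie in distinct classes.

\begin{claim}\label{clm:edge}
If $g_1,\dots,g_d$ invariably generate $G$, then $\{[g_1],\dots,[g_d]\}$ is an edge of $\Gamma$.
\end{claim}

This set is a frame $E$. Suppose that it is not an edge. Then $W_E\cong W_{E'}$ for some $E'\in\mathcal E$. By Definition~\ref{def:excludes}(i), no $g_j$ is active at $E'$, and this contradicts Lemma~\ref{lem:criterion}.

\begin{claim}\label{clm:converse}
If $D$ is an edge of $\Gamma$, then the elements $g_u$ with $u\in D$ invariably generate $G$.
\end{claim}

The points of these elements form a frame. If $E\in\mathcal E$, then $E\ne D$ and $|E|=|D|$. So there is some $u\in D\setminus E$, and $g_u$ is active at $E$. Thus \ref{clm:converse} follows from Lemma~\ref{lem:criterion}.

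\medskip

By \ref{clm:edge} and \ref{clm:converse}, the classes of the elements $g_u$ induce a copy of $\Gamma$ in $\Lambda_d^+(G)$. Suppose that $g^G$ is any vertex of $\Lambda_d^+(G)$. Then $u=[g]$ is a vertex of $\Gamma$ by \ref{clm:edge}, and we define $\varphi(g^G)=g_u^G$. If $g$ is active at $E$, then $u\notin E$ by Definition~\ref{def:excludes}(i), and so $g_u$ is also active at $E$. As $[g_u]=[g]$, Lemma~\ref{lem:criterion} shows that $g^G$ may be replaced by $g_u^G$ in any edge. Hence $\Lambda_d^+(G)$ folds onto $\Gamma$.
\end{proof}

\section{Modules with prescribed fixed points: The proof of Theorem A}\label{sec:3}

Here we show that every frame is excluded by some module, whatever the values of $p$, $q$ and $r$. Put $\ov N=N/N^pN'$. This is a finite-dimensional vector space over $\FF_p$ on which $R$ acts by conjugation. For a unimodular element $h$, define
$$c(h)=h^{p^r}N^pN'\in\ov N.$$
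Our first lemma says that the point $[h]$ can be recovered from $c(h)$.

\begin{lemma}\label{lem:fox}
Suppose that $h\in F$ is unimodular. Then the stabilizer of $c(h)$ in $R$ is $[h]$. In particular, $c(h)\ne0$, and if $h'$ is unimodular and $c(h')$ is a scalar multiple of $c(h)$, then $[h']=[h]$.
\end{lemma}

\begin{proof}
Write $\ov g$ for the image in $R$ of $g\in F$. Choose $i$ such that the exponent sum of $x_i$ in $h$ is not divisible by $p$, and let $\partial:F\to\FF_pR$ be the Fox derivative with respect to $x_i$ (see \cite{Fox}). Thus $\partial(x_j)=\delta_{ij}$ and $\partial(gg')=\partial(g)+\ov g\,\partial(g')$. The restriction of $\partial$ to $N$ is a homomorphism which factors through $\ov N$, and $\partial(gng^{-1})=\ov g\,\partial(n)$ for $g\in F$ and $n\in N$. We have
$$\partial(h^{p^r})=\bigl(1+\ov h+\dots+\ov h^{\,p^r-1}\bigr)\partial(h).$$
So the coefficients of $\partial(h^{p^r})$ are constant on the cosets of $[h]$. Their sum $\sigma$ over a transversal to $[h]$ in $R$ equals the sum of all the coefficients of $\partial(h)$. This is the exponent sum of $x_i$ in $h$, and therefore $\sigma\ne0$.

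The stabilizer $S$ of $c(h)$ contains $[h]$, and the coefficients of $\partial(h^{p^r})$ are constant on the cosets of $S$. Hence $\sigma$ is a multiple of $|S:[h]|$. As $R$ is a $p$-group and $\sigma\ne0$ in $\FF_p$, we conclude that $S=[h]$. Since $R$ is not cyclic, $c(h)\ne0$. The last assertion holds because proportional non-zero vectors have the same stabilizer.
\end{proof}

We next produce a linear character which detects a given set of points through a power map.

\begin{lemma}\label{lem:magnus}
Suppose that $E$ is a set of points. For all sufficiently large $k$, there is a normal subgroup $M$ of $F$ of finite $p$-power index and a homomorphism $\lambda:M\to\FF_p$ such that the following hold for every unimodular $h$, where $m=p^{r+k}$.
\begin{enumerate}
\item The element $hM$ has order $m$.
\item We have $\lambda(h^m)\ne0$ if and only if $[h]\in E$.
\item For $0<j<m$, the element $h^jM$ has at least $p^{p^{k-1}-1}$ conjugates in $F/M$.
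\end{enumerate}
\end{lemma}

\begin{proof}
The group $N$ is free, with basis $y_1,\dots,y_s$ say, where $s\ge2$. We use this basis to identify $\ov N$ with $\FF_p^s$. Let $\mathcal C$ be the set of non-zero scalar multiples of the vectors $c(h)$ with $[h]\in E$. By Lemma~\ref{lem:fox}, $0\notin\mathcal C$, and a unimodular element $h$ satisfies $c(h)\in\mathcal C$ if and only if $[h]\in E$.

Choose a function $f:\FF_p^s\to\FF_p$ which is non-zero exactly on $\mathcal C$ and satisfies $f(\alpha c)=\alpha f(c)$ for all $\alpha\in\FF_p$. Write $f$ as a polynomial of degree less than $p$ in each variable. Every monomial which occurs has positive degree congruent to $1$ modulo $p-1$. Multiplying a monomial by the $(p-1)$th power of one of its variables does not change the function which it defines. So, provided that $p^k\ge s(p-1)$, the function $f$ is given by a homogeneous polynomial of degree $p^k$.

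We use the Magnus expansion \cite{Magnus}. Let $\mathcal A$ be the free associative $\FF_p$-algebra on $Y_1,\dots,Y_s$ modulo the terms of degree greater than $p^k$, and let $J$ be the ideal generated by the $Y_i$. Define $\mu:N\to1+J$ by $\mu(y_i)=1+Y_i$, and put
$$M=\mu^{-1}(1+J^{p^k}).$$
Then $M$ has finite $p$-power index in $N$. It is a dimension subgroup of $N$ over $\FF_p$, so it is characteristic in $N$ and normal in $F$.

Suppose that $n\in N$ has image $(c_1,\dots,c_s)$ in $\ov N$, and put $C=\sum c_iY_i$. Then, for $0\le i\le k$,
\begin{equation}\label{eq:power}
\mu(n^{p^i})=1+(\mu(n)-1)^{p^i}\equiv1+C^{p^i}\pmod{J^{p^i+1}}.
\end{equation}
The words of length $p^k$ in the $Y_i$ form a basis of $J^{p^k}$, and the coefficient of a word in $C^{p^k}$ is the corresponding monomial in $c_1,\dots,c_s$. Hence there is a linear map $\lambda_0:J^{p^k}\to\FF_p$ such that $\lambda_0(C^{p^k})=f(c_1,\dots,c_s)$ for all $c_1,\dots,c_s$. Define $\lambda(x)=\lambda_0(\mu(x)-1)$ for $x\in M$. This is a homomorphism.

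Now let $h$ be unimodular and take $n=h^{p^r}$. Then $C\ne0$ by Lemma~\ref{lem:fox}. By \eqref{eq:power}, $nM$ has order $p^k$ and $\lambda(n^{p^k})=f(c(h))$. This proves (i) and (ii).

For (iii), put $e=p^{k-1}$. The element $n^eM$ is a power of $h^jM$ whenever $0<j<m$, so it suffices to find $p^{e-1}$ conjugates of $n^eM$. Choose $y\in\{y_1,\dots,y_s\}$ such that $Y=\mu(y)-1$ and $C$ are linearly independent. After a linear change of variables, we may regard $Y$ and $C$ as two of the generators of $\mathcal A$. Put $z_1=y$ and $z_{i+1}=[z_i,n]$. Then
$$\mu(z_i)\equiv1+L_i\pmod{J^{i+1}},$$
where $L_1=Y$ and $L_{i+1}=L_iC-CL_i$. The word $YC^{i-1}$ has coefficient $1$ in $L_i$.

Consider the $p^{e-1}$ products $z_1^{b_1}\cdots z_{e-1}^{b_{e-1}}$ with $0\le b_i<p$. If $z$ and $z'$ are two of them whose exponents first differ in position $i$, then
$$\mu(z'z^{-1})\equiv1+bL_i\pmod{J^{i+1}}$$
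for some $b\ne0$. The word $YC^{i-1+e}$ occurs in $L_iC^e$ and not in $C^eL_i$. So $L_iC^e-C^eL_i$ is non-zero and homogeneous of degree $i+e<p^k$. Together with \eqref{eq:power}, this shows that $z'z^{-1}$ does not centralize $n^e$ modulo $M$. Therefore the products give distinct conjugates of $n^eM$.
\end{proof}

The character induced from $\lambda$ has the fixed point properties that we want, but it need not be irreducible. The large conjugacy classes in Lemma~\ref{lem:magnus}(iii) allow us to pass to a constituent.

\begin{proposition}\label{prop:modules}
Suppose that $\Gamma$ is a finite $d$-uniform hypergraph with a placement $(h_u)$. Then every frame $E$ is excluded by some irreducible $\FF_qF$-module.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:magnus} to $E$, with $k$ so large that
\begin{equation}\label{eq:large}
|V(\Gamma)|\,m^2<b,\quad\text{where }m=p^{r+k}\text{ and }b=p^{p^{k-1}-1}.
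\end{equation}
Let $\zeta$ be a primitive complex $p$th root of unity, and let $\psi$ be the character of $F$ induced from the linear character $x\mapsto\zeta^{\lambda(x)}$ of $M$. Its kernel is the core of $\ker\lambda$ in $F$. So $\psi$ is a character of a finite $p$-group $T$ which is a quotient of $F$ and maps onto $F/M$. Notice that $\psi$ vanishes outside $M$.

Let $h$ be unimodular. In the induced representation, $h^m$ acts diagonally with eigenvalues $\zeta^{\lambda((h^g)^m)}$ for $g\in F$. Since $[h^g]=[h]$, Lemma~\ref{lem:magnus}(ii) gives the following.

\begin{claim}\label{clm:induced}
If $[h]\in E$, then $h^m$, and hence $h$, has no eigenvalue $1$ in the representation affording $\psi$. If $[h]\notin E$, then $h^m\in\ker\psi$.
\end{claim}

Choose an irreducible constituent $\chi$ of $\psi$ at random, giving $\chi$ the probability $\langle\psi,\chi\rangle\chi(1)/\psi(1)$.

\begin{claim}\label{clm:probability}
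If $h$ is unimodular and $[h]\notin E$, then the probability that $h$ has no eigenvalue $1$ in the representation affording $\chi$ is at most $m^2/b$.
\end{claim}

For $y\in T$, Schur's lemma gives the classical identity
$$\frac{|\chi(y)|^2}{\chi(1)^2}=\frac1{|T|}\sum_{g\in T}\frac{\chi([y,g])}{\chi(1)}.$$
The expected value of the left-hand side is therefore the average of $\psi([y,g])/\psi(1)$ over $g\in T$. This is at most the proportion of elements of $F/M$ which centralize the image of $y$. For $y=h^j$ with $0<j<m$, this proportion is at most $1/b$ by Lemma~\ref{lem:magnus}(iii).

Suppose that $h$ has no eigenvalue $1$. As $h^m\in\ker\chi$, we have $\sum_{j=0}^{m-1}\chi(h^j)=0$, and the Cauchy--Schwarz inequality yields
$$1\le(m-1)\sum_{j=1}^{m-1}\frac{|\chi(h^j)|^2}{\chi(1)^2}.$$
The right-hand side is always non-negative and has expected value at most $m^2/b$. This proves \ref{clm:probability}.

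\medskip

By \ref{clm:probability} and \eqref{eq:large}, there is a constituent $\chi$ in which $h_u$ has eigenvalue $1$ for every $u\in V(\Gamma)\setminus E$. By \ref{clm:induced}, no unimodular $h$ with $[h]\in E$ has eigenvalue $1$ in $\chi$. As $q$ does not divide $|T|$, the character $\chi$ is the Brauer character of an irreducible $T$-module $X$ over an algebraic closure of $\FF_q$. Let $W$ be an irreducible $\FF_qT$-module whose extension of scalars contains $X$. This extension is a direct sum of Galois conjugates of $X$. So $C_W(h)\ne0$ if and only if $h$ has eigenvalue $1$ in $\chi$. Hence $W$ excludes $E$.
\end{proof}

\begin{proof}[The proof of Theorem A]
Suppose that (ii) holds for $p$, and let $q\in\pi\setminus\{p\}$. Take $d=2$ and choose $r$ with $p^{r-1}\ge|V(\Gamma)|$. Colour $\Gamma$ properly, using as colours the $p+1$ subgroups of order $p$ in $R/R^p$. Each of these subgroups is the image of $p^{r-1}$ points. So we can assign distinct points to the vertices of $\Gamma$ in such a way that each point maps onto the colour of its vertex. Adjacent vertices have different colours, and so their points form a frame. Thus $\Gamma$ has a placement. Propositions~\ref{prop:modules} and~\ref{prop:reduction} now give a group $G=V\rtimes P$ of the required form. It is not cyclic, as it maps onto $R$.

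Conversely, suppose that (i) holds, and let $X$ be a non-cyclic quotient of $G$ of least order. If $X$ is abelian, then $X$ is elementary abelian of order $p^2$ for some $p\in\pi$, and so $X$ is the union of $p+1$ proper subgroups. Assume that $X$ is not abelian. All its proper quotients are cyclic, so $\Phi(X)=1$ and $X$ has a unique minimal normal subgroup $W$. Hence $X=W\rtimes C$, where $C$ is cyclic and acts faithfully and irreducibly on $W$. Thus $X$ is a Frobenius group, and it is the union of $W$ and the conjugates of $C$.

In either case there are at most $p+1$ proper subgroups of $G$, for some $p\in\pi$, such that every conjugacy class meets one of them. Colour each class with one of these subgroups which it meets. Two classes of the same colour do not invariably generate $G$. So $\Lambda^+(G)$ and its subgraph $\Gamma$ have chromatic number at most $p+1$.
\end{proof}

\section{Metabelian $p$-groups: The proof of Theorem B}\label{sec:4}

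When $p$ is large, we can take $r=1$ and write the modules down explicitly. In this section we identify $R$ with the vector space $\FF_p^d$, so that the points are its $1$-dimensional subspaces.

\begin{proposition}\label{prop:metabelian}
Suppose that $r=1$, that $\Gamma$ is a non-empty finite $d$-uniform hypergraph with a placement $(h_u)$, and that $p\ge|V(\Gamma)|+d$. Then every frame $E$ is excluded by an irreducible $\FF_qF$-module on which $F''$ acts trivially.
\end{proposition}

\begin{proof}
Notice that $p\ge3$. The set $\Sigma=V(\Gamma)\cup E$ consists of at most $p$ points, and a vector space over $\FF_p$ is not a union of $p$ or fewer proper subspaces. So there is a linear form $L$ on $R$ which vanishes on no point of $\Sigma$. Similarly, for each $u\in V(\Gamma)\setminus E$, there is a linear form $L_u$ which vanishes on $u$ and on no other point of $\Sigma$. Put $n=|V(\Gamma)\setminus E|$ and
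$$Q=L^{p-1-n}\prod_{u\in V(\Gamma)\setminus E}L_u.$$
This is a homogeneous polynomial of degree $p-1$ in $X=(X_1,\dots,X_d)$.

Let $T$ be the set of pairs $(t,\alpha)$ such that $t\in R$, $\alpha\in\FF_p[X]$ and $\alpha-L(t)Q$ has degree at most $p-2$. With the multiplication
$$(t,\alpha)(s,\beta)=\bigl(t+s,\ \alpha(X)+\beta(X+t)\bigr),$$
$T$ is a finite $p$-group. It is metabelian, since the pairs $(0,\alpha)$ form an abelian normal subgroup with quotient $R$. Choose a homomorphism $F\to T$ which lifts the natural map $F\to R$, and let $T_0$ be its image.

Let $\zeta$ be a primitive $p$th root of unity in an extension of $\FF_q$, and let $U$ be the vector space over $\FF_q(\zeta)$ with basis $\{e_\omega\mid\omega\in R\}$. Then $T$ acts on $U$ by
$$e_\omega\cdot(t,\alpha)=\zeta^{\alpha(\omega)}e_{\omega+t}.$$
Let $W$ be an irreducible $\FF_qT_0$-submodule of $U$. We show that $W$ excludes $E$.

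\begin{claim}\label{clm:pth}
For $(t,\alpha)\in T$, we have $(t,\alpha)^p=(0,-L(t)Q(t))$.
\end{claim}

The second coordinate of $(t,\alpha)^p$ is $\sum_{j\in\FF_p}\alpha(X+jt)$. As a polynomial in $j$, the summand has degree at most $p-1$, and the coefficient of $j^{p-1}$ is $L(t)Q(t)$. Since $\sum_{j\in\FF_p}j^i$ is $0$ for $0\le i\le p-2$ and is $-1$ for $i=p-1$, we obtain \ref{clm:pth}.

\medskip

If $t$ spans a point of $E$, then $L(t)Q(t)\ne0$. By \ref{clm:pth}, $(t,\alpha)^p$ acts on $U$ as a non-trivial scalar, and so $(t,\alpha)$ fixes no non-zero vector. This is Definition~\ref{def:excludes}(i).

Now let $u\in V(\Gamma)\setminus E$, and let $h=(t,\alpha)$ be the image of $h_u$ in $T_0$. Then $Q(t)=0$, and so $h$ has order $p$.

\begin{claim}\label{clm:conjugate}
There is a non-zero constant $\gamma$ such that $z=(0,\gamma)$ lies in $T_0$ and $h$ is conjugate to $zh$ in $T_0$.
\end{claim}

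Choose $y=(s,\beta)\in T_0$ with $L_u(s)\ne0$. Then $hy=(0,\kappa)yh$, where
$$\kappa=\bigl(\beta(X+t)-\beta(X)\bigr)-\bigl(\alpha(X+s)-\alpha(X)\bigr).$$
The polynomial $\kappa$ has degree at most $p-2$. Writing $D_t$ and $D_s$ for directional derivatives, its homogeneous part of degree $p-2$ is
$$\kappa_0=L(s)D_tQ-L(t)D_sQ.$$
By Euler's identity, $(D_tQ)(t)=(p-1)Q(t)=0$. Also $L_u$ is the only linear factor of $Q$ which vanishes at $t$, so $(D_sQ)(t)=L_u(s)\,(Q/L_u)(t)\ne0$. Therefore $\kappa_0(t)\ne0$.

For a polynomial $\eta$, put $\nabla\eta=\eta(X+t)-\eta(X)$. We have $h(0,\eta)h^{-1}=(0,\eta+\nabla\eta)$ whenever $(0,\eta)\in T$. Hence $T_0$ contains $(0,\nabla^i\kappa)$ for all $i\ge0$. Now $\gamma=\nabla^{p-2}\kappa=(p-2)!\,\kappa_0(t)$ is a non-zero constant, and $z=(0,\gamma)$ is central in $T$. With $x=(0,\nabla^{p-3}\kappa)$, we have $hxh^{-1}=zx$ and so $x^{-1}hx=zh$. This proves \ref{clm:conjugate}.

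\medskip

The group $\gen{h,z}$ is elementary abelian of order $p^2$. By coprime action, $W$ is the sum of the fixed spaces of its subgroups of order $p$. We have $C_W(z)=0$, and by \ref{clm:conjugate} every subgroup of order $p$ other than $\gen z$ is conjugate in $T_0$ to $\gen h$. Hence $C_W(h)\ne0$, which is Definition~\ref{def:excludes}(ii).
\end{proof}

\begin{proof}[The proof of Theorem B]
Take $r=1$, a prime $p\ge|V(\Gamma)|+d$ and a prime $q\ne p$. Choose distinct elements $a_u\in\FF_p$ for $u\in V(\Gamma)$, and let $h_u\in F$ map to $(1,a_u,\dots,a_u^{d-1})\in R$. Any $d$ of these vectors are linearly independent, so $(h_u)$ is a placement of $\Gamma$. Apply Proposition~\ref{prop:reduction} to the modules given by Proposition~\ref{prop:metabelian}. The resulting $p$-group $P$ is metabelian. Hence $G=V\rtimes P$ has derived length at most $3$ and Fitting length at most $2$. As $G$ maps onto $R$, it cannot be generated by fewer than $d$ elements.
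\end{proof}

\begin{proof}[The proof of Corollary~\ref{cor:main}]
We use Lemma~\ref{lem:fold} throughout. For (i) and (ii), apply Theorem A with $\pi=\{2,3\}$ to $k$ disjoint edges and to a path of length $k$ respectively. For (iii), apply Theorem B to a triangle-free graph without isolated vertices whose chromatic number is at least $k$; such graphs exist by \cite{Myc}. For (iv), apply Theorem B to $k$ disjoint edges of size $d$.
\end{proof}

\section{The proof of Theorem C}\label{sec:5}

In this last section $G'$ is nilpotent. Each non-central chief factor of $G/\Phi(G)$ then gives a bipartition of $\Lambda^+(G)$. As in Garzoni's examples \cite{Gar2}, different components arise from different ways of aligning these bipartitions.

\begin{lemma}\label{lem:structure}
Suppose that $G$ satisfies the hypothesis of Theorem C and that $\Phi(G)=1$. Then $G=V\rtimes A$, where $A$ is abelian and $V=W_1\oplus\dots\oplus W_m$ is a sum of $m\ge1$ pairwise non-isomorphic, non-trivial irreducible $A$-modules. Furthermore, with $K_i=C_A(W_i)$, the group $A/K_i$ is cyclic, $[W_i,a]=W_i$ for all $a\in A\setminus K_i$, and $H^1(A,W_i)=0$.
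\end{lemma}

\begin{proof}
By a theorem of Gasch\"utz (see \cite[Chapter A, Section 10]{DH}), the Fitting subgroup of $G$ is a direct product of abelian minimal normal subgroups of $G$ and has a complement $H$. It contains $G'$, so $H$ is abelian. Let $W_1,\dots,W_m$ be the non-central factors in this direct product, and let $A$ be the product of $H$ and the central factors. Then $A$ is abelian and $G=V\rtimes A$. As $G$ is not nilpotent, $m\ge1$.

The image of $\mathbb ZA$ in $\End(W_i)$ is a field of order $|W_i|$. So $A/K_i$ is cyclic, and $a-1$ is invertible on $W_i$ for $a\in A\setminus K_i$. If $\delta:A\to W_i$ is a cocycle, then comparing $\delta(ab)$ with $\delta(ba)$ gives $\delta(b)(a-1)=\delta(a)(b-1)$ for all $b\in A$. Taking $a\notin K_i$ shows that $\delta$ is a coboundary. Hence $H^1(A,W_i)=0$.

Suppose that $W_i\cong W_j$ with $i\ne j$. The quotient $(W_i\oplus W_j)\rtimes A$ of $G$ is invariably generated by two elements $va$ and $wb$, and we may assume that $b\notin K_i$. Then $wb$ is conjugate to $b$. The submodule generated by $v$ has order at most $|W_i|$, and so $\gen{va,b}$ is a proper subgroup, a contradiction.
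\end{proof}

\begin{proof}[The proof of Theorem C]
Two classes of $G$ are adjacent if and only if their images in $G/\Phi(G)$ are adjacent. So $\Lambda^+(G)$ is obtained from $\Lambda^+(G/\Phi(G))$ by replacing each vertex with a non-empty set of vertices which have the same neighbours. We may therefore assume that $\Phi(G)=1$, and we adopt the notation of Lemma~\ref{lem:structure}.

Put $I=\{1,\dots,m\}$ and $n_i=|A:K_i|$. The integers $n_i$ are the vertices of $\Delta(G)$, and so the components of $\Delta(G)$ partition $I$ into $k$ sets, which we call \emph{blocks}. For $a\in A$, define
$$J(a)=\{i\in I\mid a\in K_i\}.$$
If $A=\gen{a,b}$, then $J(a)\cap J(b)=\emptyset$. Writing $v_i$ for the $W_i$-component of $v\in V$, we obtain the following from Lemma~\ref{lem:criterion}.

\begin{claim}\label{clm:adjacent}
Let $v,w\in V$ and $a,b\in A$. Then $va$ and $wb$ invariably generate $G$ if and only if $A=\gen{a,b}$, $J(b)=I\setminus J(a)$, $v_i\ne0$ for all $i\in J(a)$, and $w_i\ne0$ for all $i\in J(b)$.
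\end{claim}

Define the \emph{type} of a vertex $(va)^G$ of $\Lambda^+(G)$ to be $J(a)$. Call $J\subseteq I$ \emph{admissible} if $A=\gen{a,b}$ for some $a$ and $b$ with $J(a)=J$ and $J(b)=I\setminus J$. By \ref{clm:adjacent}, the admissible sets are exactly the types which occur, and adjacent vertices have complementary types. In particular, $\Lambda^+(G)$ is bipartite.

\begin{claim}\label{clm:common}
Any two vertices of the same type have a common neighbour.
\end{claim}

Let the two vertices have type $J$ and images $a_1$ and $a_2$ in $A$, and put $B=\bigcap_{i\in I\setminus J}K_i$, with $B=A$ if $J=I$. By \ref{clm:adjacent}, the group $A/\gen{a_j}$ is cyclic and $B$ maps onto it, for $j=1,2$. Fix a prime $p$, and let $B_p$ be the Sylow $p$-subgroup of $B$. The set of elements of $B_p$ whose images fail to generate the Sylow $p$-subgroup of $A/\gen{a_j}$ is either empty or a proper subgroup of $B_p$. As no group is a union of two proper subgroups, some element of $B_p$ avoids both of these sets. Multiplying such elements over all primes $p$, we obtain $b\in B$ with $A=\gen{a_1,b}=\gen{a_2,b}$. Then $J(b)=I\setminus J$. If all the components of $w\in V$ are non-zero, then $(wb)^G$ is a common neighbour by \ref{clm:adjacent}. This proves \ref{clm:common}.

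\medskip

It follows that, for each admissible set $J$, the vertices of types $J$ and $I\setminus J$ together form a component of diameter at most $3$. It remains to count the admissible sets. By hypothesis there is at least one, say $J_0$.

\begin{claim}\label{clm:count}
A subset $J$ of $I$ is admissible if and only if the symmetric difference of $J$ and $J_0$ is a union of blocks.
\end{claim}

Suppose that $J$ is admissible, with corresponding generators $a$ and $b$, and let $p$ be a prime dividing $n_i$. Then $K_iA^p$ has index $p$ in $A$, while $\gen aA^p$ and $\gen bA^p$ have index at most $p$. Therefore $K_iA^p=\gen aA^p$ if $i\in J$, and $K_iA^p=\gen bA^p$ if $i\notin J$. Suppose that $p$ also divides $n_j$. As $A=\gen{a,b}$, we see that $J$ separates $i$ from $j$ if and only if $K_iA^p\ne K_jA^p$. This condition does not depend on $J$. Hence the symmetric difference of $J$ and $J_0$ is a union of blocks.

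Conversely, let $I_0$ be a union of blocks, and let $\sigma$ be the set of primes which divide some $n_i$ with $i\in I_0$. Then $n_i$ is a $\sigma'$-number for $i\notin I_0$. Let $a$ and $b$ be generators corresponding to $J_0$, and exchange their $\sigma$-parts by setting
$$a^*=b_\sigma a_{\sigma'}\quad\text{and}\quad b^*=a_\sigma b_{\sigma'}.$$
Then $A=\gen{a^*,b^*}$. Modulo $K_i$, the pair $(a^*,b^*)$ equals $(b,a)$ if $i\in I_0$ and equals $(a,b)$ otherwise. So the symmetric difference of $J_0$ and $I_0$ is admissible. This proves \ref{clm:count}.

\medskip

By \ref{clm:count}, there are $2^k$ admissible sets. They form $2^{k-1}$ complementary pairs, and so $\Lambda^+(G)$ has $2^{k-1}$ components.
\end{proof}

\end{document}
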